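\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\textsc{Masur--Veech volumes by erasing an edge}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andersen, Borot, Charbonnier, Delecroix, Giacchetto, Lewa\'nski and Wheeler proved that the Masur--Veech volumes of the principal strata of quadratic differentials are, up to an explicit factor, the constant terms of polynomials computed by a topological recursion. We give a short elementary proof. The recursion is the scaling limit of the identity obtained by erasing one edge of a square-tiled surface with boundaries. The constant terms appear because a simple pole can be opened into a boundary of length two. The argument uses no hyperbolic geometry, no intersection theory, no stable graphs and no earlier enumeration of ribbon graphs. We then recover the expression of the polynomials as sums over stable graphs, and their relation to statistics of multicurves under a weaker hypothesis.
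\end{abstract}

\tableofcontents

\section{Introduction}

Masur--Veech volumes are defined by counting surfaces made of squares. By the main theorem of \cite{MV}, they are computed by a topological recursion whose coefficients involve the even zeta values. The existing proofs connect these two facts through Kontsevich's volume polynomials and a sum over stable graphs. We show that the recursion can be read directly on the surfaces being counted.

\subsection{The Masur--Veech volumes}\label{Sdef}

A \emph{square-tiled surface} is a closed connected oriented surface assembled from unit squares, with horizontal sides glued to horizontal sides and vertical sides to vertical sides. It carries the quadratic differential $\dd z^2$, which has order $k-2$ at a vertex where $k$ horizontal half-edges meet. The simple poles are thus the vertices with $k=1$. All objects in this paper are counted up to isomorphism, with weight $1/|\Aut|$.

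\medskip

Let $(g,n)$ be \emph{stable}, \textit{i.e.} $2g-2+n>0$, and put $d=6g-6+2n$. For $2g+n>3$, let $\mathcal{S}_{g,n}(N)$ be the number of square-tiled surfaces of genus $g$ with at most $N$ squares, whose singularities are $n$ labelled simple poles and $4g-4+n$ labelled simple zeros. In the normalisation common to \cite{MV} and \cite[Section 1.2]{DGZZ}, the Masur--Veech volume is
\begin{equation}\label{defMV}
MV_{g,n}=2d\,\lim_{N\to\infty}\frac{\mathcal{S}_{g,n}(2N)}{N^{d}}.
\end{equation}
For $(g,n)=(1,1)$ one counts tori with a marked vertex instead. There are $\frac12\sum_{k|N}k$ of them with exactly $N$ squares, whence $MV_{1,1}=2\pi^2/3$. For $(0,3)$ there is no surface to count, and $MV_{0,3}=4$ is a convention. It amounts to reading $(-1)!/(-1)!$ as $2$ in \eqref{main} below.

\medskip

We use one standard fact, which belongs to the same lattice point count as \eqref{defMV}, see \cite{EO1,EO2,Goujard}: \emph{a stratum of complex dimension $D$ contains $O(N^D)$ square-tiled surfaces with at most $N$ squares.} A stratum with $p$ simple poles and $z$ zeros, $p+z>0$, has dimension $D=2g-2+p+z$, unless it consists of squares of Abelian differentials, in which case $D=2g-1+z$.

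\subsection{Main results}

For a family of functions $X=(X_{g,n})$ and a list of variables $I$, we abbreviate
\[
X^{(2)}_g(\ell,\ell';I)=X_{g-1,2+|I|}(\ell,\ell',I)+\sum_{\substack{h+h'=g\\ J\sqcup J'=I}}X_{h,1+|J|}(\ell,J)\,X_{h',1+|J'|}(\ell',J').
\]
When $I$ is indexed by $2,\ldots,n$, we write $I_m$ for $I$ without its entry of index $m$.

\medskip

Define numbers $F_{g,n}[d_1,\ldots,d_n]$, for $n\geq1$ and $d_i\geq0$, by $F_{0,1}=F_{0,2}=0$,
\[
F_{0,3}[i,j,k]=\delta_{i,0}\delta_{j,0}\delta_{k,0},\qquad F_{1,1}[i]=\tfrac12\zeta(2)\,\delta_{i,0}+\tfrac18\,\delta_{i,1},
\]
and, for $2g-2+n\geq2$ and $I=(d_2,\ldots,d_n)$,
\begin{equation}\label{Frec}
F_{g,n}[i,I]=\sum_{m=2}^n\sum_{k\geq0}B^i_{d_m,k}\,F_{g,n-1}[k,I_m]+\frac12\sum_{j,k\geq0}C^i_{j,k}\,F^{(2)}_g[j,k;I].
\end{equation}
The coefficients are
\begin{align*}
B^i_{j,k}&=(2j+1)\,\delta_{i+j,k+1}+\delta_{i,0}\delta_{j,0}\,\zeta(2k+2),\\
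C^i_{j,k}&=\delta_{i,j+k+2}+\gamma_{j,k+1-i}+\gamma_{k,j+1-i}+\delta_{i,0}\,\zeta(2j+2)\zeta(2k+2),
\end{align*}
where $\gamma_{j,r}=\binom{2j+2r+1}{2r}\zeta(2j+2r+2)$ for $r\geq0$, and $\gamma_{j,r}=0$ for $r<0$. By induction, $F_{g,n}$ vanishes when $d_1+\cdots+d_n>3g-3+n$. The \emph{Masur--Veech polynomials} are
\[
V_{g,n}(L_1,\ldots,L_n)=\sum_{d_1,\ldots,d_n\geq0}F_{g,n}[d_1,\ldots,d_n]\prod_{i=1}^n\ee_{d_i}(L_i),\qquad \ee_k(\ell)=\frac{\ell^{2k}}{(2k+1)!},
\]
completed by $V_{g,0}=F_{g,1}[1]/(6g-6)$ for $g\geq2$.

\begin{thm}\label{T1}
For every stable $(g,n)$,
\begin{equation}\label{main}
MV_{g,n}=\frac{2^{4g-2+n}(4g-4+n)!}{(6g-7+2n)!}\,V_{g,n}(0,\ldots,0).
\end{equation}
In particular, $MV_{g,0}=\frac{2^{4g-2}(4g-4)!}{(6g-6)!}\,F_{g,1}[1]$ for $g\geq2$.
\end{thm}

Let $\mathbf{G}_{g,n}$ be the set of stable graphs of type $(g,n)$. These are connected graphs $\Gamma$ with $n$ labelled leaves and a genus $h(v)\geq 0$ at each vertex $v$, such that $b_1(\Gamma)+\sum_v h(v)=g$ and each $(h(v),k(v))$ is stable, where $k(v)$ is the valency. Given lengths $\ell_e$ on the edges and $L_i$ on the leaves, let $\boldsymbol{\ell}_v$ be the list of the $k(v)$ lengths seen at $v$. Set
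\[
V^{\K}_{h,k}(L)=\int_{\overline{\mathfrak{M}}_{h,k}}\exp\Big(\sum_{i=1}^k\frac{L_i^2}{2}\,\psi_i\Big),\qquad f(\ell)=\frac{1}{e^{\ell}-1}.
\]

\begin{thm}\label{T2}
For every stable $(g,n)$,
\begin{equation}\label{graphs}
V_{g,n}(L)=\sum_{\Gamma\in\mathbf{G}_{g,n}}\frac{1}{|\Aut\Gamma|}\int_{\R_+^{E_\Gamma}}\prod_{v\in V_\Gamma}V^{\K}_{h(v),k(v)}(\boldsymbol{\ell}_v)\prod_{e\in E_\Gamma}f(\ell_e)\,\ell_e\,\dd\ell_e.
\end{equation}
\end{thm}

Taken together, these statements are Theorems~1.1 and~1.2 of \cite{MV}, where \eqref{graphs} serves as the definition and $V_{g,n}$ is denoted $V\Omega^{\rm MV}_{g,n}$. In that paper they rest on an asymptotic formula for statistics of multicurves, \cite[Theorem 3.5]{MV}. We recover it as Theorem~\ref{T3}, without its assumption that the test function is a Laplace transform.

\subsection{Overview and earlier work}

The proof of Theorem~\ref{T1} has three steps. In Section~\ref{S2} we erase an edge of a square-tiled surface with boundaries. This gives an exact recursion, and the function $f$ responsible for the zeta values comes from the case where a whole row of squares is erased. In Section~\ref{Slim} we read this recursion as a Riemann sum. In Section~\ref{Sbigon} we collapse boundaries of length two, and get an exact formula in terms of closed surfaces with poles. Nothing is quoted in these steps beyond Section~\ref{Sdef}. The Witten--Kontsevich theorem and Mirzakhani's integration formula enter only in Section~\ref{S4}, whose statements involve $\psi$ classes and Weil--Petersson integrals.

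\medskip

The main proof in \cite{MV} combines the geometric recursion with Mirzakhani's work, including her comparison of the Masur--Veech measure with the Weil--Petersson and Thurston measures. A parallel theory for metric ribbon graphs is developed in \cite{Comb}, and an intersection-theoretic approach to the volumes in \cite{ChMS}. The shortest route that we know starts from the theorem of Delecroix, Goujard, Zograf and Zorich \cite{DGZZ}, which expresses $MV_{g,n}$ by \eqref{graphs} at $L=0$. That theorem requires Kontsevich's asymptotic count of ribbon graphs, an extension of it to univalent vertices, and a lattice sum for each stable graph. One must then prove a recursion for the vertex weights, by the theorems of Witten--Kontsevich or Norbury, and transport it through the sum over graphs \cite[Sections 5.2 and 6]{MV}. Our proof of Theorem~\ref{T1} needs none of these steps.

\medskip

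Several of its ingredients have antecedents. Erasing the root edge is Tutte's method \cite{Tutte}. For maps with annular faces it is used in \cite{BEO}, and recently in \cite{BGM}. At $\q=0$ our recursion is Norbury's \cite{Nor1}, which Chapman, Mulase and Safnuk \cite{CMS} proved by an edge removal with six cases. We shorten that analysis through the classical encoding of surfaces by quadratic words, see e.g. \cite{BV}. Corollary~\ref{Prec} and its scaling limit appear in \cite[Section 6]{MV}, where they are deduced from Norbury's results and the sum over stable graphs. Boundaries of length two occur in Norbury's dilaton equation \cite{Nor2}. Our contribution is the direct derivation of the recursion on square-tiled surfaces and the exact treatment of poles in Lemma~\ref{bigon}, which together remove the intermediate theory.

\medskip

The symbol $\blacksquare$ marks quoted theorems. We write $\Z_+$ and $\R_+$ for the positive integers and reals, $[x]_+=\max(x,0)$, and $\|L\|=L_1+\cdots+L_n$.

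\section{Square-tiled surfaces with boundaries}\label{S2}

\subsection{Preliminaries}

A \emph{disc} of length $\ell\in\Z_+$ is a polygon with $\ell$ sides. A \emph{row} of length $\ell$ is the annulus $\R/\ell\Z\times[0,1]$ tiled by $\ell$ squares; each of its two \emph{ends} has $\ell$ sides. A \emph{gluing} of type $(g,n)$ is a closed connected oriented surface of genus $g$, obtained from $n$ labelled discs and any number of unlabelled rows by identifying their sides in pairs. The discs play the role of boundaries, and for $n=0$ a gluing is just a square-tiled surface.

\medskip

The identified sides form the \emph{horizontal graph}, to which all valencies refer. It has Euler characteristic $2-2g-n$. A gluing is \emph{reduced} if it has no univalent vertex. In that case $2-2g-n\leq0$, with equality only if all vertices are bivalent.

\medskip

Let $W_{g,n}(L)$ be the generating series of reduced gluings with discs of lengths $L_1,\ldots,L_n$, with a weight $\q$ per square and a distinguished side, the \emph{root}, in each disc. For $n\geq1$ the roots kill all automorphisms. The series is symmetric in $L$, it vanishes if $\|L\|$ is odd, and $W_{0,1}=0$. We also set
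\begin{equation}\label{defP}
P_{g,n}(L)=W_{g,n}(L)\prod_{i=1}^n\frac{1-\q^{L_i}}{L_i}.
\end{equation}

\begin{lem}\label{tight}
For stable $(g,n)$, the series $P_{g,n}(L)$ counts the unrooted reduced gluings that are \emph{tight}, meaning that every disc has a vertex of valency at least $3$.
\end{lem}

\begin{proof}
If all vertices of the $i$-th disc are bivalent, this disc is glued to a whole end of a row, since a second disc would give type $(0,2)$. Delete the row and glue the disc to its other end. This is a bijection onto all reduced gluings. It removes $L_i$ squares and preserves the valencies around the other discs. Inclusion--exclusion gives the factors $1-\q^{L_i}$, and forgetting the roots gives the factors $1/L_i$.
\end{proof}

\subsection{Erasing the root edge}

For $a>0$ and $b,c\geq0$, let
\[
\kappa(a,b,c)=\tfrac12[a-b-c]_+,\qquad \mu(a,b,c)=\min\big\{a,\ b,\ \tfrac12[a+b-c]_+\big\}.
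\]

\begin{prop}\label{tutte}
For $n\geq1$, $\|L\|$ even and $I=(L_2,\ldots,L_n)$,
\begin{equation}\label{Wrec}
\begin{split}
(1-\q^{L_1})\,W_{g,n}(L_1,I)&=\delta_{g,0}\,\delta_{n,2}\,\delta_{L_1,L_2}\,L_1+\sum_{m=2}^n\sum_{\ell\geq1}L_m\,\mu(L_1,L_m,\ell)\,W_{g,n-1}(\ell,I_m)\\
&\quad+\sum_{\ell,\ell'\geq1}\big(\kappa(L_1,\ell,\ell')+\q^{\ell'}\mu(L_1,\ell',\ell)\big)\,W^{(2)}_g(\ell,\ell';I).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Orient the horizontal edges and name them by distinct letters. Read a word around each disc, starting at the root, and around each end of each row, always keeping the piece on the left. Every letter occurs once with exponent $1$ and once with exponent $-1$. A univalent vertex is a pair of cyclically consecutive inverse letters, so a gluing is reduced exactly when all its words are cyclically reduced. Recall that a non-empty reduced word is uniquely of the form $sws^{-1}$, with $w$ non-empty and cyclically reduced. Let $x$ be the root of the first disc. We distinguish two cases, according to where $x^{-1}$ lies.

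\medskip

\noindent\emph{Splitting.} Suppose that the first word is $xux^{-1}v$. Then $u$ and $v$ are reduced and non-empty, say $u=sws^{-1}$ and $v=tw't^{-1}$. Replace the first disc by two rooted discs with words $w$ and $w'$, of lengths $\ell$ and $\ell'$. The letters of $x,s,t$ occur nowhere else, so the operation can be undone, using new letters, once the lengths $|s|,|t|\geq0$ are known. The only constraint on them is $|s|+|t|+1=\frac12(L_1-\ell-\ell')$, which leaves $\kappa(L_1,\ell,\ell')$ choices.

\medskip

\noindent\emph{Merging.} Otherwise the first word is $xu$, and another word, of length $M$, is $x^{-1}v$ up to rotation. Write $u=u't$ and $v=t^{-1}v'$ with $t$ as long as possible, so that $u'v'$ is reduced.

Assume first that $u'v'$ is non-empty, say $u'v'=sws^{-1}$. Replace the two words by one rooted disc with word $w$, of length $\ell$. To undo this, one chooses $|s|,|t|\geq0$ with $|s|+|t|+1=\frac12(L_1+M-\ell)$, and cuts $sws^{-1}$ into pieces $u',v'$ of lengths $L_1-1-|t|$ and $M-1-|t|$. This is possible exactly when $|t|<\min(L_1,M)$, and the words $xu't$ and $x^{-1}t^{-1}v'$ are then cyclically reduced. So there are $\mu(L_1,M,\ell)$ choices. It remains to account for the piece bounded by $x^{-1}v$.
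\begin{itemize}
\item If it is the $m$-th disc, we have forgotten its root, which has $L_m$ possible positions.
\item If it is a row, we discard the row and close its other end by a new disc of length $\ell'=M$, rooted at the side facing $x^{-1}$. This removes $\ell'$ squares and loses no information.
\end{itemize}

Assume now that $u'v'$ is empty, so that the two words are inverse to each other. If the second one bounds a disc, the gluing is a sphere made of two discs, and we get the first term of \eqref{Wrec}. If it bounds a row, discarding the row as above leaves an arbitrary reduced gluing with the same type and lengths. This gives the term $\q^{L_1}W_{g,n}(L_1,I)$, which has been moved to the left-hand side.

\medskip

Finally we identify the topology. Cancelling inverse letters, or merging two discs along an edge, does not change the surface. Splitting a disc, or discarding a row when $u'v'$ is non-empty, cuts the surface along a simple closed curve and caps the two sides. The result is either connected of genus $g-1$, or has two components of total genus $g$ with one new disc in each. These are the configurations counted by $W^{(2)}_g$. Since $\|L\|$ is even, the halves written above are integers whenever the corresponding series in \eqref{Wrec} is non-zero.
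\end{proof}

\subsection{The exact recursion}

We now solve for the term of type $(0,2)$ and rewrite \eqref{Wrec} for the series $P$. The kernels that come out are those of \cite[Proposition 3.7]{MV}:
\begin{align*}
B^{\K}(a,b,c)&=\tfrac{1}{2a}\big([a+b-c]_++[a-b-c]_+-[b-a-c]_+\big),\qquad C^{\K}(a,b,c)=\tfrac1a[a-b-c]_+,\\
B(a,b,c)&=B^{\K}(a,b,c)+f(c),\\
C(a,b,c)&=C^{\K}(a,b,c)+f(b)B^{\K}(a,b,c)+f(c)B^{\K}(a,c,b)+f(b)f(c).
\end{align*}
Write $\q=e^{-\eps}$. As $B^{\K}$ and $C^{\K}$ are homogeneous of degree $0$ and $f(\eps\ell)=\q^\ell/(1-\q^\ell)$, the formulas below are identities of power series in $\q$ with non-negative coefficients.

\begin{cor}\label{Prec}
Let $n\geq1$ and let $\|L\|$ be even. Then $P_{0,3}(L)=1$ and $P_{1,1}(L)=\frac{L^2-4}{48}+\frac12\sum_{\ell\geq1}\ell f(\eps\ell)$. For $2g-2+n\geq2$,
\begin{equation}\label{Peq}
P_{g,n}(L_1,I)=\sum_{m=2}^n\sum_{\ell\geq1}B(\eps L_1,\eps L_m,\eps\ell)\,P_{g,n-1}(\ell,I_m)\,\ell+\frac12\sum_{\ell,\ell'\geq1}C(\eps L_1,\eps\ell,\eps\ell')\,P^{(2)}_g(\ell,\ell';I)\,\ell\ell',
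\end{equation}
where the terms of $P^{(2)}_g$ containing $P_{0,2}$ are omitted.
\end{cor}

\begin{proof}
Put $\nu=\mu(a,b,c)/a$, $\nu'=\mu(a,c,b)/a$ and $\bar f(y)=1+f(y)=(1-e^{-y})^{-1}$. Either $a,b,c$ satisfy the triangle inequalities or one of them exceeds the sum of the others. In each case one sees that
\begin{equation}\label{pants}
B^{\K}(a,b,c)=1-\nu',\qquad C^{\K}(a,b,c)=1-\nu-\nu'.
\end{equation}
Consequently
\begin{equation}\label{Cid}
C(a,b,c)=\bar f(b)\bar f(c)-\nu\bar f(c)-\nu'\bar f(b)=\bar f(b)\bar f(c)\big(C^{\K}(a,b,c)+e^{-b}\nu+e^{-c}\nu'\big).
\end{equation}

For $(g,n)=(0,2)$, equation \eqref{Wrec} gives $\ell\,P_{0,2}(\ell,\ell')=\delta_{\ell,\ell'}/\bar f(\eps\ell)$. For stable $(g,n)$, substitute \eqref{defP} into \eqref{Wrec} and symmetrise in $\ell,\ell'$. By the last expression in \eqref{Cid}, the result is \eqref{Peq} with two differences: the terms containing $P_{0,2}$ are kept, and $B(a,b,c)$ is replaced by $\nu\bar f(c)/\bar f(b)$.

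If $2g-2+n\geq2$, the term $P_{0,2}(\ell,L_m)P_{g,n-1}(\ell',I_m)$ and its mirror image can be moved to the first sum. Its kernel becomes
\[
\frac{\nu\bar f(c)+C(a,b,c)}{\bar f(b)}=\bar f(c)-\nu'=B(a,b,c),
\]
which proves \eqref{Peq}. In type $(0,3)$, with $(a,b,c)=\eps L$, we get
\[
P_{0,3}=\frac{\nu\bar f(c)+\nu'\bar f(b)+C(a,b,c)}{\bar f(b)\bar f(c)}=1.
\]
In type $(1,1)$ we use $C(a,b,b)/\bar f(b)=C^{\K}(a,b,b)+f(b)$ and $\frac12\sum_{\ell}\ell\,C^{\K}(L,\ell,\ell)=\frac{L^2-4}{48}$.
\end{proof}

\section{From square-tiled surfaces to volumes}\label{S3}

\subsection{The scaling limit}\label{Slim}

We first check that \eqref{Frec} is the continuous version of \eqref{Peq}, written in the basis $(\ee_k)$.

\begin{lem}\label{Vrec}
We have $V_{0,3}=1$ and $V_{1,1}(L)=\frac{L^2}{48}+\frac12\int_{\R_+}f(\ell)\,\ell\,\dd\ell$. For $n\geq1$, $2g-2+n\geq2$ and $L\in\R_+^n$,
\begin{equation}\label{Veq}
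V_{g,n}(L_1,I)=\sum_{m=2}^n\int_{\R_+}B(L_1,L_m,\ell)\,V_{g,n-1}(\ell,I_m)\,\ell\,\dd\ell+\frac12\int_{\R_+^2}C(L_1,\ell,\ell')\,V^{(2)}_g(\ell,\ell';I)\,\ell\ell'\,\dd\ell\,\dd\ell'.
\end{equation}
\end{lem}

\begin{proof}
Expanding $f$ in a geometric series gives $\int_{\R_+}f(\ell)\,\ell^{2k+1}\dd\ell=(2k+1)!\,\zeta(2k+2)$. Since $\ell\,\ee_k(\ell)=\ell^{2k+1}/(2k+1)!$, Euler's beta integral gives
\begin{gather*}
\int_{\R_+}B^{\K}(a,b,\ell)\,\ee_k(\ell)\,\ell\,\dd\ell=\frac{(a+b)^{2k+3}+(a-b)^{2k+3}}{2a\,(2k+3)!}=\sum_{i+r=k+1}(2r+1)\,\ee_i(a)\ee_r(b),\\
\int_{\R_+^2}C^{\K}(a,\ell,\ell')\,\ee_j(\ell)\ee_k(\ell')\,\ell\ell'\,\dd\ell\,\dd\ell'=\ee_{j+k+2}(a).
\end{gather*}
Moreover $\int_{\R_+}f(\ell)\,(2r+1)\,\ee_r(\ell)\ee_j(\ell)\,\ell\,\dd\ell=\gamma_{j,r}$. Hence the kernel $B$ sends $\ee_k$ to $\sum_{i,j}B^i_{j,k}\,\ee_i\otimes\ee_j$, and the kernel $C$ sends $\ee_j\otimes\ee_k$ to $\sum_iC^i_{j,k}\,\ee_i$.
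\end{proof}

For stable $(g,n)$ and $0<\eps\leq1$, define a function on $\eps\Z_+^n$ by
\[
P^\eps_{g,n}(\eps L)=2^{2g-3+n}\,\eps^{6g-6+2n}\,P_{g,n}(L)\big|_{\q=e^{-\eps}}.
\]

\begin{prop}\label{limit}
Let $(g,n)$ be stable, with $n\geq1$.
\begin{itemize}
\item[(i)] We have $0\leq P^\eps_{g,n}(x)\leq c_{g,n}(1+\|x\|)^{d}$, for a constant $c_{g,n}$ independent of $\eps$ and $x$.
\item[(ii)] If $\eps\to0$ and $x^\eps\to x\in\R_{\geq0}^n$, with $\|x^\eps\|/\eps$ even, then $P^\eps_{g,n}(x^\eps)\to V_{g,n}(x)$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $2g-2+n$. The two base cases are explicit. For the inductive step, rescale \eqref{Peq} by $y=\eps\ell$ and $z=\eps\ell'$. It becomes \eqref{Veq}, with $P^\eps$ in place of $V$ and sums in place of integrals. The sums involving $P^\eps_{g,n-1}$, $P^\eps_{g-1,n+1}$ and a product $P^\eps P^\eps$ come with prefactors $2\eps$, $2\eps^2$ and $4\eps^2$ respectively. Each factor $P^\eps$ imposes one parity condition, so each sum runs over a coset of a lattice whose covolume is exactly its prefactor. They are therefore Riemann sums.

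By \eqref{pants}, $B^{\K}$ and $C^{\K}$ take values in $[0,1]$. They vanish for $c\geq a+b$ and for $b+c\geq a$ respectively. Also $yf(y)\leq e^{-y/2}$. With $R=1+\|x\|$, it follows that
\[
y\,B(x_1,x_m,y)\leq c_0\,R\,e^{-y/(8R)},\qquad yz\,C(x_1,y,z)\leq c_0\,R^2e^{-(y+z)/(8R)}
\]
for an absolute constant $c_0$. By induction, the remaining factors are $O\big((R+y)^{d-2}\big)$ and $O\big((R+y+z)^{d-4}\big)$. Summing gives (i).

For (ii), view each Riemann sum as the integral of a step function. Away from $b=c$, the kernels extend continuously to $a=0$, with $B^{\K}(0,b,c)=\mathbf{1}_{c<b}$ and $C^{\K}(0,b,c)=0$. By induction, the step functions thus converge almost everywhere to the integrands of \eqref{Veq}, and the bounds above dominate them. The same bounds extend \eqref{Veq} by continuity to $\R^n_{\geq0}$. Dominated convergence gives (ii).
\end{proof}

\subsection{Simple poles as boundaries of length two}\label{Sbigon}

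\begin{lem}\label{bigon}
For stable $(g,n)$, up to the constant term in $\q$,
\begin{equation}\label{bigoneq}
P_{g,n}(2,\ldots,2)=n!\sum_{S}\binom{N+n-p-1}{n-p}\frac{\q^{N}}{|\Aut S|}.
\end{equation}
The sum runs over the square-tiled surfaces $S$ of genus $g$ with at most $n$ poles, $N$ is the number of squares of $S$, and $p$ is its number of poles.
\end{lem}

\begin{proof}
Consider a gluing with $N\geq1$ squares whose discs are all bigons. Collapsing each bigon to an edge gives a square-tiled surface $S$ of genus $g$. The gluing is the same thing as $S$ together with an ordered stack of $j_e\geq0$ labelled bigons along each of its $N$ horizontal edges $e$.

Such a stack adds $j_e$ to the valency at each extremity of $e$. So the gluing is reduced exactly when $j_e\geq1$ for every edge ending at a pole. It is then tight unless some edge joining two poles has $j_e=1$. Together, these conditions say that $j_e$ is at least the number of poles on $e$. Each pole lies on a single horizontal edge. We therefore distribute $n-p$ further bigons freely among $N$ edges, and label all the bigons in $n!$ ways. Lemma~\ref{tight} and the orbit--stabiliser formula conclude.
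\end{proof}

\subsection{Proof of the volume formula}

\begin{proof}[Proof of Theorem~\ref{T1}]
In types $(0,3)$ and $(1,1)$ the formula can be read from the initial data, so assume $2g+n>3$. Consider the sum of the coefficients of \eqref{bigoneq} up to $\q^N$. The surfaces with $n$ poles and only simple zeros contribute $\mathcal{S}_{g,n}(N)/(4g-4+n)!$.

All other surfaces contribute $O(N^{d-1})$. Indeed, a stratum of dimension $D$ with $p\leq n$ poles contributes $O(N^{D+n-p})$. The orders of its zeros add up to $4g-4+p$, so $D\leq6g-6+2p$, with equality only if all zeros are simple. This includes squares of Abelian differentials in genus $g\geq2$, for which $D\leq4g-3$. Only tori without singularities remain, when $g=1$ and $n\geq2$. Their weighted number is $\sum_{N'\leq N}\frac{1}{2N'}\sum_{k|N'}k=O(N)$, so they contribute $O(N^{n+1})$, and $n+1\leq d-1$.

By \eqref{defMV}, the partial sums of the coefficients are thus asymptotic to $\lambda N^d$, where
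\[
\lambda=\frac{MV_{g,n}}{2^{d+1}\,d\,(4g-4+n)!}.
\]
Formula \eqref{main} is the statement that $V_{g,n}(0,\ldots,0)=2^{2g-3+n}\,d!\,\lambda$. Summation by parts gives, as $\eps\to0$,
\begin{equation}\label{abel}
\eps^d\,P_{g,n}(2,\ldots,2)\longrightarrow d!\,\lambda,\qquad \eps^{d+1}\,\q\partial_\q P_{g,n}(2,\ldots,2)\longrightarrow d\cdot d!\,\lambda.
\end{equation}
For $n\geq1$, the first limit and Proposition~\ref{limit} with $x^\eps=(2\eps,\ldots,2\eps)$ finish the proof.

\medskip

For $n=0$, mark a square and one of its two horizontal sides. Discard the row containing it, and close the two ends by discs rooted at the horizontal sides of that square, the marked side coming first. This bijection gives
\[
2\,\q\partial_\q P_{g,0}=\sum_{\ell\geq1}\q^\ell\,W^{(2)}_g(\ell,\ell;\varnothing)=-\sum_{\ell\geq1}\ell^2f'(\eps\ell)\,P^{(2)}_g(\ell,\ell;\varnothing).
\]
Multiply by $2^{2g-4}\eps^{d+1}$. The right-hand side becomes a Riemann sum again, of step $\eps$ for the connected term and $2\eps$ for the products. By \eqref{abel} and Proposition~\ref{limit},
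\[
2^{2g-3}\,d\cdot d!\,\lambda=-\frac12\int_{\R_+}y^2f'(y)\,V^{(2)}_g(y,y;\varnothing)\,\dd y.
\]
An integration by parts shows that
\[
-\int_{\R_+}y^2f'(y)\,\ee_j(y)\ee_k(y)\,\dd y=\frac{(2j+2k+2)!\,\zeta(2j+2k+2)}{(2j+1)!\,(2k+1)!}=\gamma_{j,k}+\gamma_{k,j}=C^1_{j,k}.
\]
By \eqref{Frec}, we conclude that $2^{2g-3}\,d\cdot d!\,\lambda=F_{g,1}[1]=d\,V_{g,0}$, as required.
\end{proof}

Note that the first limit in \eqref{abel} now gives $P^\eps_{g,0}\to V_{g,0}$. Thus Proposition~\ref{limit}(ii) also holds for $n=0$.

\begin{rem}
In type $(0,4)$, equation \eqref{Peq} gives $P_{0,4}(2,2,2,2)=3+3\sum_{\ell\text{ even}}\ell\,\q^\ell/(1-\q^\ell)$. As predicted by Lemma~\ref{bigon}, the sum counts pillowcases: one pairs the four poles, then chooses a circumference, a twist and a height. The limit is $V_{0,4}(0,0,0,0)=\pi^2/2$, so that $MV_{0,4}=2\pi^2$.
\end{rem}

\section{Stable graphs and multicurves}\label{S4}

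\subsection{The sum over stable graphs}

The link with $\psi$ classes is the Witten--Kontsevich theorem, in its Virasoro form.

\begin{thm}[\cite{Witten,Kontsevich,DVV}]\label{WK}
The numbers $\prod_i(2d_i+1)!!\int_{\overline{\mathfrak{M}}_{g,n}}\prod_i\psi_i^{d_i}$, which are the coefficients of $V^{\K}_{g,n}$ in the basis $\prod_i\ee_{d_i}(L_i)$, are given by \eqref{Frec} and its initial data with every zeta value replaced by $0$.\hfill$\blacksquare$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $N_{h,k}=P_{h,k}|_{\q=0}$ be the count of gluings without rows. It satisfies Corollary~\ref{Prec} with $f$ replaced by $0$, and the proofs of Section~\ref{Slim} apply unchanged. By Theorem~\ref{WK}, the conclusions of Proposition~\ref{limit} therefore hold for $N_{h,k}$, with limit $V^{\K}_{h,k}$. For $k=0$, both $N_{h,0}$ and $V^{\K}_{h,0}$ vanish.

We now use the cylinder decomposition, as in \cite{DGZZ} and \cite[Proposition 6.4]{MV}. In a tight reduced gluing of stable type, call a component of the horizontal graph \emph{singular} if it is not a circle. Every disc is attached to a singular component, and the rows stack up into cylinders with both ends on singular components. Capping the faces of a singular component gives a reduced gluing of stable type without rows. The singular components, cylinders and discs are thus the vertices, edges and leaves of a stable graph. A cylinder of circumference $\ell$ is specified by a height $H\geq1$ and one of $\ell$ twists, so it has weight $\ell\sum_{H\geq 1}\q^{H\ell}=\ell f(\eps\ell)$. Hence
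\begin{equation}\label{cyl}
P_{g,n}(L)=\sum_{\Gamma\in\mathbf{G}_{g,n}}\frac{1}{|\Aut\Gamma|}\sum_{\ell\in\Z_+^{E_\Gamma}}\prod_{v\in V_\Gamma}N_{h(v),k(v)}(\boldsymbol{\ell}_v)\prod_{e\in E_\Gamma}\ell_e\,f(\eps\ell_e).
\end{equation}

Take $\|L\|$ even. The summand vanishes unless every $\|\boldsymbol{\ell}_v\|$ is even. Modulo $2$, the image of the incidence matrix of a connected graph is the hyperplane of vectors with even sum. These conditions therefore define a coset of a sublattice of index $2^{|V_\Gamma|-1}$ in $\Z^{E_\Gamma}$. Furthermore,
\begin{equation}\label{euler}
2g-3+n=|V_\Gamma|-1+\sum_v\big(2h(v)-3+k(v)\big),\qquad d=2|E_\Gamma|+\sum_v\big(6h(v)-6+2k(v)\big).
\end{equation}
After multiplication by $2^{2g-3+n}\eps^d$, each term of \eqref{cyl} is thus a Riemann sum for the corresponding term of \eqref{graphs}. In the variables $y_e=\eps\ell_e$, it is dominated by a polynomial times $\prod_ee^{-y_e/2}$. Letting $\eps\to0$ with $\eps L$ convergent, and applying Proposition~\ref{limit}(ii) on the left, proves the theorem.
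\end{proof}

\subsection{Statistics of hyperbolic lengths}

Let $\mathcal{M}_{g,n}(L)$ be the orbifold of hyperbolic surfaces of genus $g$ with geodesic boundaries of lengths $L$, and let $V^{\rm WP}_{g,n}(L)$ be its Weil--Petersson volume. For a function $\phi$ on $\R_{\geq0}$ and $\beta>0$, set
\[
\mathcal{N}_\beta(L)=\int_{\mathcal{M}_{g,n}(L)}\sum_{c}\phi\big(\ell_\sigma(c)/\beta\big)\,\dd\mu_{\rm WP}(\sigma).
\]
Here $c$ runs over the integral multicurves without peripheral components, the empty one included, and $\ell_\sigma(c)$ is the total hyperbolic length.

\begin{thm}[\cite{Mirz1,Mirz2}]\label{Mirz}
The volume $V^{\rm WP}_{h,k}$ is a polynomial, even in each variable, which equals $V^{\K}_{h,k}$ plus terms of degree less than $6h-6+2k$. For measurable $\phi\geq0$,
\[
\mathcal{N}_\beta(L)=\sum_{\Gamma\in\mathbf{G}_{g,n}}\frac{1}{|\Aut\Gamma|}\sum_{m\in\Z_+^{E_\Gamma}}\int_{\R_+^{E_\Gamma}}\phi\Big(\sum_e\frac{m_e\ell_e}{\beta}\Big)\prod_{v\in V_\Gamma}V^{\rm WP}_{h(v),k(v)}(\boldsymbol{\ell}_v)\prod_{e\in E_\Gamma}\ell_e\,\dd\ell_e.
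\]
\hfill$\blacksquare$
\end{thm}

Put $c_0[\phi]=\phi(0)$, and $c_r[\phi]=\int_{\R_+}\phi(\ell)\frac{\ell^{r-1}}{(r-1)!}\dd\ell$ for $r\geq1$. Let $V^{[j]}_{g,n}$ be the homogeneous part of degree $j$ of $V_{g,n}$.

\begin{thm}\label{T3}
Let $(g,n)$ be stable. Let $\phi\colon\R_{\geq0}\to\mathbb{C}$ be measurable, with $(1+\ell)^s\phi(\ell)$ bounded for every $s$. Then, uniformly for $L$ in compact subsets of $\R_{\geq0}^n$,
\[
\lim_{\beta\to\infty}\beta^{-d}\mathcal{N}_\beta(\beta L)=\sum_{j=0}^dc_{d-j}[\phi]\,V^{[j]}_{g,n}(L),\qquad \lim_{\beta\to\infty}\beta^{-d}\mathcal{N}_\beta(L)=c_d[\phi]\,V_{g,n}(0,\ldots,0).
\]
\end{thm}

\begin{proof}
We integrate monomial by monomial, as Mirzakhani does in \cite{Mirz3}. By linearity we may assume $\phi\geq0$. For even integers $r_e\geq2$ with sum $r$, the substitution $y_e=m_e\ell_e/\beta$ and Dirichlet's integral give
\[
\sum_{m}\int\phi\Big(\sum_e\frac{m_e\ell_e}{\beta}\Big)\prod_e\ell_e^{r_e-1}\dd\ell_e=\beta^r c_r[\phi]\prod_e(r_e-1)!\,\zeta(r_e)=\beta^rc_r[\phi]\int\prod_ef(\ell_e)\,\ell_e^{r_e-1}\dd\ell_e.
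\]
This also holds for the graph without edges, with $r=0$. By \eqref{euler}, a monomial of degree $j$ in $L$ occurring in Theorem~\ref{Mirz} has $r+j\leq d$. Equality holds exactly for the monomials coming from $\prod_vV^{\K}_{h(v),k(v)}$. Hence $\beta^{-d}\mathcal{N}_\beta(\beta L)$ is a polynomial in $L$ and $\beta^{-1}$. By \eqref{graphs}, its value at $\beta^{-1}=0$ is the first limit. Replacing $L$ by $L/\beta$ gives the second.
\end{proof}

\end{document}
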